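# Sheets in disconnected reductive groups

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper studies the local structure of the set of conjugacy classes of a given dimension in a reductive group $G$. The group may be disconnected and the ground field may have any characteristic. In [L1, §3] Lusztig divided $G$ into finitely many smooth irreducible strata, each made of $G^0$-conjugacy classes of one dimension. He attached to each stratum $Y$ a Galois covering $\tilde Y\to Y$, from which the complexes of [L1, §5] are built. The maximal irreducible sets of classes of one dimension are called sheets, and they are usually larger than strata. A sheet is a union of strata, one of which is dense. We extend the smoothness theorem from this dense stratum $Y$ to the whole sheet (see 6.1):

*The normalization of every sheet of $G$ is smooth, and $\tilde Y\to Y$ extends to a finite flat covering of this normalization by a smooth variety.*

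In particular, a sheet is smooth wherever it is normal.

Sheets of complex Lie algebras were studied by Borho and Kraft [BK]. They are smooth in the classical types [I], but Slodowy found a non-normal one in type $G_2$. Sheets in groups are described in [CE], [ACE2], [C], and their local geometry in [ACE1], [A]. The equivalence of smoothness and normality is proved in [ACE1, 6.5] for simply connected complex groups of classical type. In characteristic $0$ our theorem can also be deduced from the work of Namikawa [N2] and Losev [Lo] on Poisson deformations. Our contribution is the positive characteristic case, including bad primes and primes dividing $|G/G^0|$.

The normalization is the quotient of a smooth variety by a finite group. We first show that the stabilizers are Weyl groups, using a division of walls into small and divisorial ones which is modelled on Namikawa's work [N1], [N2]. This is not enough for smoothness when the characteristic divides their order. So we attach a tangent vector to each simple reflection, and prove these vectors independent by locating the poles of the corresponding vector fields. Smoothness then follows from a variant of an argument of Steinberg [St]. The classification of unipotent classes is used only in §5.

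The examples in 6.2 and 6.3 rule out two natural strengthenings of the theorem. We do not determine which sheets are normal.

## Contents

1. Preliminaries on strata.
2. Quotients by Weyl groups.
3. Walls.
4. The inertia group.
5. Rigid classes.
6. The normalization of a sheet.

## 1. Preliminaries on strata

**1.1.** Let $\mathbf k$ be algebraically closed of characteristic $p\ge0$. Let $G$ be an affine algebraic group over $\mathbf k$ with $G^0$ reductive, and let $\mathfrak g=\operatorname{Lie}G$. A *class* of $G$ is a $G^0$-conjugacy class. Subvarieties and subgroups are reduced unless they are called schemes. We write $\mathcal Z_L$ for the centre of $L$ and $U_P$ for the unipotent radical of $P$.

Let $G_{(d)}$ be the union of the classes of dimension $d$. A *sheet* is an irreducible component of some $G_{(d)}$.

**1.2.** We recall what we need from [L1]. Each stratum $Y$ is attached to a pair $(L,S)$, where $L$ is a Levi subgroup of a parabolic $P$ of $G^0$ and $S\subset N_GL\cap N_GP$ is an isolated stratum of $N_GL$. Let $\delta$ be the $L$-coset containing $S$. Let $Z$ be the identity component of the centralizer of $\delta$ in $\mathcal Z_L$. Then $Z_{G^0}(Z)=L$, and $S$ is one orbit of $Z\times L$ acting by $(z,l):g\mapsto zlgl^{-1}$ [L1, 1.10, 1.21, 3.3]. Put
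$$S^*=\{g\in S;\ Z_G(g_s)^0\subset L\},\qquad \mathcal W=\{n\in N_{G^0}L;\ nSn^{-1}=S\}/L,$$
$$\tilde Y=\{(g,xL)\in G\times G^0/L;\ x^{-1}gx\in S^*\}.$$
The first projection $\tilde Y\to Y$ is a principal $\mathcal W$-covering, with $nL$ acting by $(g,xL)\mapsto(g,xn^{-1}L)$ [L1, 3.13]. If $\mathbf c$ is any $L$-class in $S$, the classes in $Y$ have dimension $d=\dim\mathbf c+2\dim U_P$, and $\dim Y=d+\dim Z$.

For any parabolic $P$ with Levi $L$ which is normalized by $\delta$, put
$$X^P=\{(g,xP)\in G\times G^0/P;\ x^{-1}gx\in SU_P\}.$$
This variety is smooth and irreducible. Define $\bar X^P$ in the same way, using the closure $\bar S$. The first projection $\phi:\bar X^P\to G$ is proper with image $\bar Y$, and $\phi^{-1}(Y)=\tilde Y$ [L1, 3.14, 5.5]. No inseparability occurs in these statements about $\tilde Y$, since $\operatorname{Ad}(g)-1$ is invertible on $\mathfrak g/\operatorname{Lie}L$ for $g\in S^*$. We put $\pi^P(g,xP)=xPx^{-1}$.

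The following estimate [L1, 4.4(b)] holds for any parabolic $P$ with Levi $L$.

(a) *Let $\mathbf c'$ be an $L$-class in $N_GL\cap N_GP$ and let $g\in G_{(e)}$. Then $\{xP;\ x^{-1}gx\in\mathcal Z_L^0\mathbf c'U_P\}$ has dimension at most $(\dim\mathbf c'+2\dim U_P-e)/2$. It is empty if this number is negative.*

**1.3.** Let $\hat Y=\bar Y\cap G_{(d)}$. Since $G_{(d)}$ is a finite union of strata, every sheet is of this form.

The $L$-classes in $\bar S-S$ have smaller dimension than those in $S$. By 1.2(a), $\phi^{-1}(\hat Y)$ is therefore an open subset of $X^P$ with finite fibres over $\hat Y$. Being smooth and proper over $\hat Y$, it is the normalization of $\hat Y$ in the field $\mathbf k(\tilde Y)$. Thus it is independent of $P$, and we denote it by $\hat X$. Moreover,

(a) *$\mathcal W$ acts on $\hat X$, commuting with $G^0$, and $\hat X/\mathcal W$ is the normalization of $\hat Y$.*

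For $w=nL\in\mathcal W$ write $wP=nPn^{-1}$. The action of $w$ on $\hat X$ extends to an isomorphism $X^P\to X^{wP}$, and $\pi^{wP}\circ w=\pi^P$.

**1.4.** Let $\mathbf c\subset\delta$ be a unipotent $L$-class. It is *induced* if it meets $\mathbf c_1U_{P_1}$ densely, where $P_1$ is a proper parabolic of $L$ with Levi $L_1$ and $\mathbf c_1\subset\delta$ is a unipotent $L_1$-class normalizing $L_1$ and $P_1$. In that case $\dim\mathbf c=\dim\mathbf c_1+2\dim U_{P_1}$ [Sp, II.3]. Otherwise $\mathbf c$ is *rigid*. We show:

(a) *if $S=Z\mathbf c$ and $\hat Y$ is a sheet, then $\mathbf c$ is rigid.*

Suppose that $\mathbf c$ is induced. The pair $(L_1,\mathcal Z_{L_1}^0\mathbf c_1)$, with parabolic $P_1U_P$, defines a stratum $Y_1\subset G_{(d)}$ whose closure contains $Y$. The torus attached to this pair in 1.2 contains $Z$ strictly, since its centralizer is $L_1$. So $\dim Y_1>\dim Y$ and $\hat Y$ is not a sheet. This proves (a).

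## 2. Quotients by Weyl groups

**2.1.** Let $Z'$ be a torus and let $\Phi\subset X^*(Z')$ be the set of roots of a reduced root datum. Let $W$ be the Weyl group and let $\alpha_1,\dots,\alpha_m$ be simple roots. We write $e^\lambda$ for a character $\lambda$ viewed as a function.

Let $W$ act on a smooth irreducible quasi-projective variety $V$, fixing a point $x$. Let $\zeta:V\to Z'$ be a smooth equivariant map with $\zeta(x)=1$. We assume:

(a) *for all $\alpha\in\Phi$ and $f\in\mathcal O_{V,x}$, the function $f-s_\alpha f$ is divisible by $1-e^\alpha$.*

Then
$$v_\alpha:f\mapsto\frac{f-s_\alpha f}{1-e^\alpha}(x)$$
is a tangent vector at $x$ which kills all $W$-invariant functions.

**Proposition 2.2.** *If $v_{\alpha_1},\dots,v_{\alpha_m}$ are linearly independent, then $V/W$ is smooth at the image of $x$.*

We may assume that $V$ is affine. Enlarge $X^*(Z')$ to
$$\tilde\Lambda=X^*(Z')\oplus\mathbf Z\omega_1\oplus\dots\oplus\mathbf Z\omega_m,$$
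with $s_{\alpha_j}\omega_i=\omega_i-\delta_{ij}\alpha_j$. This is again a root datum with roots $\Phi$ and Weyl group $W$. Let $\tilde Z$ be its torus and let $K=\ker(\tilde Z\to Z')$, a torus fixed pointwise by $W$. Put $\tilde V=V\times_{Z'}\tilde Z$ and $\tilde x=(x,1)$. Let $R$ be the local ring of $\tilde V$ at $\tilde x$. Condition 2.1(a) holds for $R$, so we obtain tangent vectors $\tilde v_\alpha$ at $\tilde x$ which project to the $v_\alpha$.

Since $\tilde\Lambda$ contains fundamental weights, [St] provides elements $\lambda_w\in\tilde\Lambda$ $(w\in W)$ such that, up to a sign and a character,
$$\det(e^{y\lambda_w})_{y,w\in W}=\prod_{\alpha>0}(1-e^\alpha)^{|W|/2}.$$
Thus any $f\in R$ can be written uniquely as $\sum_wa_we^{\lambda_w}$ with invariant rational functions $a_w$. By Cramer's rule, $a_w$ is the quotient of a determinant $\det(yf_{w'})_{y,w'}$, with $f_{w'}\in R$, by the determinant above. Subtracting the rows $y$ and $s_\alpha y$ in pairs shows that the numerator is divisible by $(1-e^\alpha)^{|W|/2}$. The elements $1-e^\alpha$, $\alpha>0$, are pairwise coprime in the factorial ring $R$, since $\zeta$ is flat. So $a_w\in R$, and
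$$R=\bigoplus_wR^We^{\lambda_w}.$$
In particular $R^W$ is regular, by flat descent.

Let $\mathfrak n$ be the maximal ideal of $R^W$. The ring $R/\mathfrak nR$ is spanned by characters, and the invariant characters equal $1$ in it. It is therefore a quotient of the coordinate ring of a torus of dimension $m$. So the kernel of the differential of $\tilde V\to\tilde V/W$ at $\tilde x$ has dimension at most $m$. This kernel contains the $\tilde v_{\alpha_i}$, whose images in $T_xV$ are independent. Hence it is spanned by them, and it meets the tangent space of $K\tilde x$ trivially.

The map $K\to\tilde V/W$ given by the orbit of $\tilde x$ is thus unramified. It is also finite and injective, so it is a closed embedding. The restriction map $\mathbf k[\tilde V]^W\to\mathbf k[K]$ is therefore surjective, and it respects the grading by $X^*(K)$. Hence there are invariants $f_ie^{\omega_i}$ with $f_i\in\mathbf k[V]$ and $f_i(x)\ne0$. After shrinking $V$, these give an equivariant isomorphism $\tilde V\cong V\times K$. So $\tilde V/W\cong V/W\times K$. The left hand side is smooth at the image of $\tilde x$, and the proposition follows.

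## 3. Walls

**3.1.** In §3 and §4 we fix $(L,S)$ such that $\hat Y$ contains a unipotent element. By 1.3 this element is conjugate to an element of $SU_P$. Hence $S=Z\mathbf c$ for a unique unipotent $L$-class $\mathbf c$. Fix $v\in\mathbf c$.

The stabilizer scheme of $v$ in $Z\times L$ has infinitesimal image in $Z$. Let $Z'$ be the quotient of $Z$ by this image. The natural map of homogeneous spaces $S\to Z'$ is the quotient of $S$ by $L$. It is flat and its scheme-theoretic fibre over $1$ is the orbit $\mathbf c$, so it is smooth.

We obtain smooth $G^0$-invariant maps $\zeta:X^P\to Z'$. They agree on $\hat X$ and are $\mathcal W$-equivariant there. Their fibres are irreducible of dimension $d$. Hence

(a) *the non-empty fibres of $\zeta:\hat X\to Z'$ are the $G^0$-orbits.*

Let $X_1^P=\zeta^{-1}(1)=G^0\times^P\mathbf cU_P$. Its open orbit is $\Omega=X_1^P\cap\hat X$, the set of points of $\hat X$ lying over unipotent elements. Let $W\subset\mathcal W$ be the subgroup acting trivially on $\Omega$. It is the stabilizer of each point of $\Omega$.

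**3.2.** For the rest of §3 and §4 we assume:

(i) *every $L$-class in $\bar{\mathbf c}-\mathbf c$ has dimension less than $\dim\mathbf c-2$;*

(ii) *every character of $Z_L(v)$ which is trivial on $Z$ has finite order.*

The group $\mathcal W$ acts faithfully on $X_*(Z)_{\mathbf R}$. A *wall* is the kernel in this space of a non-zero weight of $Z$ on $\mathfrak g$. Each chamber cut out by the walls defines a parabolic with Levi $L$ which is normalized by $\delta$. From now on $P,P'$ denote such parabolics, and we identify them with chambers.

If $\chi$ is a cocharacter in the chamber $P$ and $y\in\mathbf cU_P$, then $\chi(t)y\chi(t)^{-1}$ has a limit in $\mathbf c$ as $t\to0$. Hence

(a) *a morphism from $\mathbf cU_P$ to a representation of $\mathbf k^*$, equivariant for this action, takes its values in the sum of the weight spaces of weight $\ge0$.*

**3.3.** Let $\Lambda$ be the group of characters of $L$ fixed by $\delta$. Restriction identifies $\Lambda_{\mathbf Q}$ with $X^*(Z)_{\mathbf Q}$. For $\lambda\in\Lambda$, let $\mathcal L_\lambda^P$ be the pull-back to $X^P$ of $G^0\times^P\mathbf k_\lambda$. All line bundles and isomorphisms between them are understood to be equivariant. We show:

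(a) *the restriction of $\mathcal L_\lambda^P$ to $\hat X$ is independent of $P$, up to isomorphism.*

The bundles for $P$ and $P'$ are canonically isomorphic on $\tilde Y$. The divisor of this isomorphism on $\hat X$ is $G^0$-stable. By 3.1(a) and the smoothness of $\zeta$, it is the pull-back of a divisor on $Z'$. That divisor is principal, and dividing by its equation proves (a).

The *weight* of a line bundle on $X_1^P$ is the character by which $Z$ acts on its fibre at $(v,P)$. Thus $\mathcal L_\lambda^P$ has weight $\lambda|_Z$. We show:

(b) *a line bundle of weight $0$ on $X_1^P$ has finite order.*

We view it as a $P$-equivariant bundle on $\mathbf cU_P\cong\mathbf c\times U_P$. By 3.2(ii), some power of it has a nowhere zero $L$-invariant section over $\mathbf c$. Since $\mathbf c$ is smooth and $U_P$ is an affine space, this extends uniquely to a nowhere zero section over $\mathbf cU_P$. The extension is $L$-invariant by uniqueness. It is $U_P$-invariant because $U_P$ has no non-constant invertible functions. This proves (b).

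It follows that every line bundle on $X_1^P$ has a positive power of the form $\mathcal L_\lambda^P$.

**3.4.** Let $H$ be a wall, let $Z_H\subset Z$ be the corresponding subtorus, and let $M=Z_{G^0}(Z_H)$. We can regard $(L,S)$ as a pair for the group generated by $M$ and $\delta$. For this group $H$ is the only wall, and there are two chambers $P^\pm$. We write $X^\pm$, $X_1^\pm$, $\pi^\pm$, $\mathcal L^\pm_\lambda$, $\hat X_M$, $\Omega_M$, $d_M$ for the corresponding objects, and $U^\pm=U_{P^\pm}$.

Let $P,P'$ be chambers for $G$ which are adjacent along $H$. Up to order, $P=P^+U_Q$ and $P'=P^-U_Q$ for a parabolic $Q$ with Levi $M$. For an $M$-variety $V$ with an equivariant map to $M\delta$, put
$$I(V)=G^0\times^Q(V\times_{M\delta}M\delta U_Q).$$
The operation $I$ preserves irreducibility, codimension and fixed point schemes of automorphisms over $M\delta$. It also takes line bundles to line bundles. We have $X^P=I(X^+)$ and $X^{P'}=I(X^-)$. Thus

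(a) *$X^P$ and $X^{P'}$ have the open set $I(\hat X_M)$ in common.*

By 1.2(a), applied to $Q$, this open set contains $\hat X$. The resulting identification of the two copies of $\hat X$ is the identity on $\tilde Y$, so it is the one in 1.3. In particular $\Omega\subset I(\Omega_M)$, and $\Omega_M\ne\emptyset$.

We call $H$ *small* if both $X_1^\pm-\Omega_M$ have codimension at least $2$, and *divisorial* otherwise. Applying 3.3(a) to $M$ and using the last sentence of 3.3, we obtain:

(b) *if $H$ is small, the identification in (a) gives an isomorphism in codimension one between $X_1^P$ and $X_1^{P'}$ which preserves the weights of line bundles.*

**Lemma 3.5.** *Assume that $H$ is divisorial.*

(a) *Each of $X_1^\pm-\Omega_M$ contains exactly one prime divisor $E^\pm$. The weight of $\mathcal O(E^\pm)$ is non-zero and vanishes on $H$.*

(b) *$E^+$ and $E^-$ define the same valuation of $\mathbf k(\Omega_M)$.*

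(c) *$\mathcal W$ contains a reflection $s_H$ in $H$ which is represented in $M$ and acts trivially on $\Omega_M$. In particular $s_H\in W$.*

We prove (a). A prime divisor $E\subset X_1^+-\Omega_M$ is $M$-stable. Since $Z_H$ acts trivially on $X_1^+$ by conjugation, the weight of $\mathcal O(E)$ vanishes on $H$. The weights of these divisors are linearly independent, by 3.3(b) and because invariant rational functions on $X_1^+$ are constant. So there is at most one such divisor, and its weight is non-zero. The same holds for $X_1^-$.

Suppose that $E^+$ exists. Some power of $\mathcal O(E^+)$ is $\mathcal L_\mu^+$, where $\mu\ne0$ vanishes on $H$. Then $\mathcal L_\mu^+$ is trivial on $\Omega_M$, and so is $\mathcal L_\mu^-$, by 3.3(a). But $\mathcal L_\mu^-$ is not trivial on $X_1^-$, since its weight is non-zero. Hence $E^-$ exists. The converse is symmetric.

We prove (b). The canonical bundle of $X_1^\pm$ has weight $0$, because the contributions of $\operatorname{Lie}U^\pm$ and $\operatorname{Lie}M/\operatorname{Lie}P^\pm$ cancel. By 3.3(b), both varieties carry nowhere zero invariant pluricanonical forms of the same degree. After scaling, these agree on the orbit $\Omega_M$.

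The divisor $E^-$ dominates the closure of a unipotent $M$-class, of dimension $e$ say. By 1.2(a) we have $d_M-1\le e+(d_M-e)/2$, so $e\ge d_M-2$. By properness, the identity of $\Omega_M$ extends, at the generic point of $E^-$, to a map into $M\times^{P^+}\bar{\mathbf c}U^+$. By 3.2(i) and 1.2(a), the complement of $X_1^+$ in this variety lies over classes of dimension less than $d_M-2$. So the extension takes values in $X_1^+$. It preserves the pluricanonical forms, hence it is étale. Being birational, it is a local isomorphism. Thus $E^-$ corresponds to a divisor of $X_1^+$ outside $\Omega_M$, which must be $E^+$.

We prove (c). Let $T$ be a maximal torus of $L$. Choose a rational inner product on $X^*(T)_{\mathbf Q}$ which is invariant under $N_GT$. It identifies $\Lambda_{\mathbf Q}$ with $X_*(Z)_{\mathbf Q}$. Let $\mu^\pm$ be a non-zero integer multiple of $\mu$ lying in the chamber $P^\pm$. Let $f^\pm$ be a nowhere zero invariant section of $\mathcal L^\pm_{\mu^\pm}$ over $\Omega_M$.

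On the fibre $\mathbf cU^+$, the section $f^+$ is a rational function $h$ with $h(zyz^{-1})=\mu^+(z)h(y)$ for $z\in Z$. By 3.2(a), $1/h$ is not regular. So $f^+$ vanishes along $E^+$. Likewise $f^-$ vanishes along $E^-$. Replacing $f^\pm$ by powers and $\mu^\pm$ by the corresponding multiples, we make the two orders of vanishing equal. By symmetry we may then assume that $|\mu^-|\le|\mu^+|$.

Let $V$ be the simple $M$-module with extremal weight $\mu^-$. Then $\mathcal L^-_{\mu^-}$ is a subbundle of the trivial bundle with fibre $V$. So $f^-$ is an equivariant map $\Omega_M\to V$, and the stabilizer of the line through $f^-(y)$ is $\pi^-(y)$. By (b), $f^-/h$ has no poles on $\mathbf cU^+$, hence it is regular there. It is equivariant for the action of $Z$ on $V\otimes\mathbf k_{-\mu^+}$.

Apply 3.2(a) with $\chi$ a positive multiple of $\mu^+$. We find that $f^-/h$ involves only weights $\nu$ of $V$ such that $(\nu,\mu^+)\ge(\mu^+,\mu^+)$. All weights of $V$ satisfy $|\nu|\le|\mu^-|\le|\mu^+|$. Hence $\nu=\mu^+$, and this weight is extremal. Its weight line has stabilizer $P^+$. Therefore $\pi^-=\pi^+$ on $\Omega_M$.

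In particular $P^-=nP^+n^{-1}$ for some $n\in N_ML$. Take $y\in\mathbf cU^+$ with $(y,P^+)\in\Omega_M$. As a point of $X_1^-$ this is $(y,n^{-1}P^-)$, so $nyn^{-1}\in\mathbf cU^-$. Hence $n\mathbf cn^{-1}=\mathbf c$, and $s_H=nL$ lies in $\mathcal W$. It is non-trivial and fixes $H$ pointwise, so it is a reflection. For $x\in\Omega_M$ we have $\phi(s_Hx)=\phi(x)$ and $\pi^-(s_Hx)=\pi^+(x)=\pi^-(x)$. Thus $s_Hx=x$. This proves the lemma.

## 4. The inertia group

**4.1.** Let $C$ be a connected component of the complement of the divisorial walls. Any two chambers $P,P'\subset C$ are joined by a gallery which crosses only small walls. By 3.4(a),(b), the varieties $X_1^P$ for $P\subset C$ have the same prime divisors, with the same weights. Moreover, the ambient varieties $X^P$ are identified near the generic point of each such divisor.

**Proposition 4.2.** *$W$ is generated by the reflections $s_H$, with $H$ divisorial, and contains no other reflections.*

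The set of divisorial walls is $\mathcal W$-stable. So the group generated by the $s_H$ contains no other reflections, and it is transitive on the components of the complement of these walls. It remains to show that an element $w\in W$ with $wC=C$ is trivial.

Let $P\subset C$. The isomorphism $w:X_1^P\to X_1^{wP}$ is the identity on $\Omega$. So it is the birational map of 4.1, and it preserves weights. On the other hand, it carries $\mathcal L_\lambda^P$ to $\mathcal L_{w\lambda}^{wP}$. Hence $w\lambda=\lambda$ for all $\lambda\in\Lambda$, and $w=1$, as required.

**4.3.** Let $s=s_H$. We show:

(a) *there is $\alpha\in X^*(Z')$ with $s\alpha=-\alpha$ and $(1-s)X^*(Z')\subset\mathbf Z\alpha$ such that, near $I(\Omega_M)$, the fixed point scheme of $s$ in $I(\hat X_M)$ is defined by $1-e^\alpha$.*

It suffices to consider $\hat X_M$. Let $\beta_0$ be a primitive character of $Z'$ which vanishes on $H$. Then $(1-s)X^*(Z')=\mathbf Z\beta$, where $\beta$ is $\beta_0$ or $2\beta_0$.

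The torus $Z_H$ acts on $\hat X_M$ by translation, commuting with $M$ and $s$. The smooth divisor $\Delta=\{e^{\beta_0}=1\}$ equals $Z_H\Omega_M$. So it is a single orbit of $Z_H\times M$, and $s$ fixes it pointwise. The fixed point scheme of $s$ is contained in the scheme $\{e^\beta=1\}$. Near $\Delta$ it is thus supported on $\Delta$, and by homogeneity it has no embedded components there. So it equals $j\Delta$ for some $j\ge1$.

Now $1-e^\beta$ vanishes to order $1$ along $\Delta$, unless $p=2$ and $\beta=2\beta_0$. In that case $1-e^\beta=(1-e^{\beta_0})^2$ and $j\le2$. In all cases $\alpha=j\beta_0$ satisfies (a).

The pair $\pm\alpha$ is canonically attached to $H$, so the set $\Phi$ of all these characters is $W$-stable. By (a), the formula $\lambda-s\lambda=\langle\lambda,\check\alpha\rangle\alpha$ defines a cocharacter $\check\alpha$ of $Z'$. By 4.2 we obtain a reduced root datum with Weyl group $W$. Condition 2.1(a) holds for $\zeta:\hat X\to Z'$ at every $x\in\Omega$. We take the simple roots $\alpha_1,\dots,\alpha_m$ determined by $C$.

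**Lemma 4.4.** *At every $x\in\Omega$ the vectors $v_{\alpha_1},\dots,v_{\alpha_m}$ are linearly independent.*

Let $\alpha$ be a simple root, with wall $H$. Choose a chamber $P\subset C$ adjacent to $H$, and write $X^P=I(X^+)$ as in 3.4. By 4.3(a), the formula in 2.1 defines a $G^0$-invariant section $v_\alpha$ of the tangent bundle of $X^P$ along $I(\Omega_M)$. It is nowhere zero, because the functions $f-s_\alpha f$ generate the ideal $(1-e^\alpha)$. Since $\phi\circ s_\alpha=\phi$, we have $d\phi(v_\alpha)=0$.

As a rational section over $X_1^P$, it can have a pole only along the prime divisor $E_\alpha=I(E^+)$. Suppose that it has none. Then it is regular on $X_1^P$. Its image in the tangent bundle of $G^0/P$ restricts to a $Z$-equivariant morphism $\mathbf cU_P\to\mathfrak g/\operatorname{Lie}P$. A cocharacter in the chamber $P$ has only negative weights on the target, so this morphism is zero by 3.2(a). As $X^P$ is a subvariety of $G\times G^0/P$, we get $v_\alpha=0$, a contradiction.

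Thus $E_\alpha$ is the only pole of $v_\alpha$. By 4.1 this statement does not depend on the choice of $P\subset C$. By 3.5(a), the weight of $\mathcal O(E_\alpha)$ has kernel $H$. So distinct simple roots give distinct divisors, and the sections $v_{\alpha_i}$ are linearly independent over $\mathbf k$. A linear combination of them is invariant, so if it vanishes at one point of the orbit $\Omega$ then it vanishes identically. The lemma follows.

**Proposition 4.5.** *Under the assumptions 3.2(i),(ii), the variety $\hat X/\mathcal W$ is smooth at all points lying over unipotent elements.*

For $x\in\Omega$, the map $\hat X/W\to\hat X/\mathcal W$ is étale at the image of $x$, since $W$ is the stabilizer of $x$. By 4.3 and 4.4 we may apply 2.2.

## 5. Rigid classes

**Proposition 5.1.** *Let $L$ be simple and let $\mathbf c\subset\delta$ be a rigid unipotent class. Assume either that $L$ has type $A$, $B$, $C$ or $D$ and $\delta$ does not act by triality, or that $L$ has type $E_6$ and $\delta$ acts by inner automorphisms. Then 3.2(i),(ii) hold.*

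The proof occupies 5.2–5.5.

**5.2.** Rigidity and the conditions 3.2(i),(ii) depend only on the adjoint group of $L$ and on the action of $\delta$ on it. Indeed, unipotent elements of $\delta$ with the same action are conjugate under $\mathcal Z_L$. These properties are also preserved by the bijective isogeny from type $B$ to type $C$ when $p=2$.

In inner type $A$ the only rigid class is the trivial one, and there is nothing to prove.

In type $E_6$, in every characteristic, the rigid classes are $\emptyset$, $A_1$, $3A_1$, $2A_2+A_1$, of dimensions $0,22,40,54$. The boundaries of the last three have dimensions $0,32,50$. (See the tables in [Sp, II, IV].) The reductive parts of the centralizers are semisimple, of types $E_6$, $A_5$, $A_2A_1$, $A_1$ [LiS, Ch. 22]. So (i) and (ii) hold.

In the remaining cases we may take $\delta$ to be one of the following:

- $Sp(V)$;
- $SO(V)$, with $\dim V$ even if $p=2$;
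- $O(V)-SO(V)$, with $p=2$ and $\dim V$ even;
- the non-identity component $B(V)$ of $GL(V)\rtimes\mathbf Z/2$, with $p=2$. This is the set of non-degenerate bilinear forms on $V$.

**5.3.** We recall the unipotent classes in these cases [Sp, I.2]. Let $\lambda_1\ge\lambda_2\ge\dots$ be the Jordan type of $v$, continued by zeros. For $B(V)$ we use the Jordan type of $v^2$.

Certain integers $i\ge0$ will be called *paired*. They are the odd integers for $Sp(V)$ and for the orthogonal cases with $p=2$, and the even integers in the other cases. When $p=2$, each non-paired part $i>0$ carries a further invariant $\epsilon(i)\in\{0,1\}$, and we call $i$ *split* if $\epsilon(i)=0$. In the orthogonal cases with $p=2$ we also call $0$ split. Non-zero paired or split parts have even multiplicity.

Put $\theta_j=1$ (resp. $2$) if $\lambda_j$ is paired (resp. split) and occupies an odd-numbered place in its run of equal parts. Otherwise put $\theta_j=0$. Define $\kappa$ as follows:

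- $\kappa=0$ for $Sp(V)$;
- $\kappa=(-1)^{\dim V}$ for $B(V)$, and for $SO(V)$ with $p\ne2$;
- $\kappa=2$ for $SO(V)$ with $p=2$, and $\kappa=-2$ for $O(V)-SO(V)$.

Define a sequence $c=(c_1,c_2,\dots)$, with partial sums $C_j$, by
$$2C_j=\lambda_1+\dots+\lambda_j-\theta_j+\begin{cases}\kappa&j\text{ odd},\\0&j\text{ even}.\end{cases}$$
The pair of partitions $(c_1,c_3,\dots)$, $(c_2,c_4,\dots)$ labels the Springer representation of the class. Let $n$ be the rank of the Weyl group of $\delta$. Let $h=2$ if $p=2$, and $h=1$ otherwise. We use the following known facts.

(a) *The sequences which occur are exactly the sequences of non-negative integers with sum $n$ such that, for all $j\ge1$,*
$$c_j\ge c_{j+2},\qquad c_{j+1}\le c_j+h+(-1)^j\kappa.$$
*The sequence determines the class, up to $O(V)$-conjugacy when $\delta=SO(V)$.*

(b) *The dimension of the class is a constant minus $2\sum_j(n-C_j)$.*

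(c) *Inducing from the Levi subgroup attached to an isotropic subspace of dimension $k$, with the smallest unipotent class on the general linear part, adds $1$ to each of $c_1,\dots,c_k$.*

These express the explicit Springer correspondence ([LS2] for connected groups, [MS] for the others) and its compatibility with dimension and with induction ([LS1]; see also [Sp, II.7]). The notation by sequences follows [L2].

We also use the following part of the description of the closure order [Sp, II.8.2]. Primes refer to a class $\mathbf c'\subset\bar{\mathbf c}$.

(d) *We have $\lambda'\le\lambda$ in the dominance order. Suppose that $i$ is split for $\mathbf c$ and that $\sum_j\max(\lambda_j-i,0)=\sum_j\max(\lambda'_j-i,0)$. Then the numbers of parts greater than $i$ in $\lambda$ and in $\lambda'$ have the same parity, and $i$ is split for $\mathbf c'$ if it occurs in $\lambda'$.*

For $i=0$ this says that the parity of the number of Jordan blocks is constant on $\delta$.

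**5.4.** We first show:

(a) *if $\mathbf c'\subset\bar{\mathbf c}$, then $C'_j\le C_j$ for all $j$.*

Suppose that $C'_j>C_j$. Since $\lambda'\le\lambda$, we must have $\theta_j=2$, $\theta'_j=0$ and $\lambda_1+\dots+\lambda_j=\lambda'_1+\dots+\lambda'_j$. Then $i=\lambda_j=\lambda_{j+1}$ is split. Dominance at $j-1$ and $j+1$ gives $\lambda'_j\ge i\ge\lambda'_{j+1}$, so 5.3(d) applies to $i$.

Let $r,r'$ be the numbers of parts greater than $i$ in $\lambda,\lambda'$. Then $r'\le j$, and $j-r'\equiv j-r\equiv1\pmod 2$. So $\lambda'_j=i$ occupies an odd-numbered place in its run, and it is split. Hence $\theta'_j=2$, a contradiction. This proves (a).

Now suppose that 3.2(i) fails. By (a) and 5.3(b), there is a class $\mathbf c'$ whose sequence is obtained from $c$ by lowering some $c_k$ by $1$ and raising $c_{k+1}$ by $1$. The inequalities 5.3(a) for $c'$ give
$$c_k-1\ge c_{k+2},\qquad c_{k+1}\le c_k-1+h+(-1)^k\kappa,$$
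and also $c_{k-1}-1\ge c_{k+1}$ if $k>1$. So $(c_1-1,\dots,c_k-1,c_{k+1},\dots)$ satisfies 5.3(a) in rank $n-k$. By 5.3(c), the class $\mathbf c$ is induced. Thus 3.2(i) holds for rigid classes.

**5.5.** Suppose that $Z_L(v)$ has a character $\psi$ of infinite order. Then $\psi$ is non-trivial on a maximal torus $T_0$ of $Z_L(v)$. Write the weight decomposition for $T_0$ as
$$V=V_0\oplus\bigoplus_{i=1}^t(V_i\oplus V_{-i}).$$
By maximality, $T_0=(\mathbf k^*)^t$, each $V_{\pm i}$ is a single Jordan block, and $v|_{V_0}$ is distinguished.

The blocks $V_i$ and $V_{-i}$ are dual and have the same size. So there is an element $g_i$ of $Sp(V)$, $O(V)$ or $GL(V)$, respectively, which commutes with $v$, interchanges $V_i$ and $V_{-i}$, and is the identity on the other summands. It inverts the $i$-th factor of $T_0$ and fixes the others. If $g_i\in L$, then $\psi$ is trivial on that factor. Hence $L=SO(V)$.

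In this case $g_i\in L$ exactly when $\dim V_i$ is even. If $\dim V_i$ and $\dim V_j$ are odd, with $i\ne j$, then $g_ig_j\in L$ and $\psi$ is trivial on both factors. If $V_0\ne0$, the distinguished element $v|_{V_0}$ commutes with an element of $O(V_0)-SO(V_0)$ [Sp, I.2], and multiplying by it moves any $g_i\notin L$ into $L$. It follows that $V_0=0$ and that exactly one $V_i$ has odd dimension.

Thus $v$ lies in a Levi subgroup $GL_n$ of $SO(V)$. A pair of blocks of size $2a$ contributes $(a,a)$ to $c$, and the pair of size $2a+1$ contributes $(a+1,a)$. So $c$ is weakly decreasing. Subtracting $1$ from each of its non-zero terms gives a sequence satisfying 5.3(a). By 5.3(c), the class $\mathbf c$ is induced. Thus 3.2(ii) holds for rigid classes, and Proposition 5.1 is proved.

## 6. The normalization of a sheet

**Theorem 6.1.** *Let $G$ be a reductive group, not necessarily connected, over an algebraically closed field of any characteristic. Let $\hat Y$ be a sheet of $G$, with dense stratum $Y$.*

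(a) *The normalization $\hat X/\mathcal W$ of $\hat Y$ is smooth.*

(b) *The map $\hat X\to\hat X/\mathcal W$ is a finite flat map of smooth varieties which extends the covering $\tilde Y\to Y$.*

(c) *$\hat Y$ is smooth at a point if and only if it is normal there.*

Parts (b) and (c) follow from (a), since a finite surjective map of smooth irreducible varieties is flat.

For (a) we must show, for each $g\in G_{(d)}$, that the normalization of $G_{(d)}$ is smooth above $g$. Normalization commutes with smooth base change. So this assertion can be transported in either direction along a smooth map which changes the dimensions of stabilizers by a constant. We proceed in four steps.

*Step 1: reduction to unipotent elements.* Let $G_1=Z_G(g_s)$, a reductive group. Consider the map
$$G^0\times^{G_1^0}G_1^0g_u\to G,\qquad(x,y)\mapsto xg_syx^{-1}.$$
It is étale at $(1,g_u)$, because $\operatorname{Ad}(g)-1$ is invertible on $\mathfrak g/\operatorname{Lie}G_1$. Being equivariant, it preserves the dimensions of stabilizers near that point. So we may assume that $g=u$ is unipotent.

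*Step 2: reduction to simply connected groups.* The map $G\to G/\mathcal Z_{G^0}^0$ is smooth, and it changes the dimensions of centralizers on $G^0u$ by a constant [L1, 1.21, 1.23]. So we may assume that $G^0$ is semisimple. We may also replace $G$ by $G^0$ if $p=0$, and by $G^0\rtimes\langle u\rangle$ if $p>0$. The simply connected covering of $G^0$ then extends to $G$. It is the composite of an étale isogeny, which is harmless, and an isogeny with infinitesimal kernel.

So let $G'\to G$ have an infinitesimal kernel $\mu$, central in $G'^0$, and assume the assertion for $G'$. This map is bijective. Hence it matches the sheets, the pairs $(L',S')$ and $(L,S)$, and the groups $\mathcal W$. Let $\mu'\subset\mu$ be the stabilizer scheme of $S'$ under left translation. Translation by $\mu$ commutes with the transitive action on $S'$ described in 1.2. Therefore two points of $S'$, with values in any ring, have the same image in $G$ exactly when they differ by a point of $\mu'$. Hence $S=S'/\mu'$.

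Unipotent radicals and flag varieties are unchanged by a central isogeny, so $\hat X=\hat X'/\mu'$. As $\mu'$ commutes with $\mathcal W$, we get
$$\hat X/\mathcal W=(\hat X'/\mathcal W)/\mu'.$$
The action of $\mu'$ on $\hat X'/\mathcal W$ is free, since this variety maps equivariantly to $G'$. So smoothness descends to the quotient. Thus we may assume that $G^0$ is simply connected.

*Step 3: reduction to simple groups.* The coset $G^0u$ is a product indexed by the orbits of $u$ on the simple factors of $G^0$. The dimension of a class is semicontinuous on each factor. Hence, near $u$, the variety $G_{(d)}$ is the product of the corresponding varieties for the factors.

So we may assume that $u$ permutes the simple factors $F_1,\dots,F_r$ cyclically. The map $G^0u\to F_1u^r$ which takes $y$ to the $F_1$-component of $y^r$ is smooth, and it identifies the centralizer in $G^0$ with the centralizer in $F_1$. Thus we may assume that $G^0$ is simple.

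*Step 4: simple groups.* Let $\hat Y$ be a sheet containing $u$, with pair $(L,Z\mathbf c)$.

Suppose first that $\dim Z\le1$. The normal variety $\hat X/\mathcal W$ has dimension at most $d+1$, and all its $G^0$-orbits have d as their dimension. Its singular locus is $G^0$-stable and has dimension less than $d$, so it is empty.

Suppose now that $\dim Z\ge2$. Then the Dynkin diagram of $L$ omits at least two orbits of nodes of the diagram of $G^0$. So every simple factor of $L$ is classical, with no triality acting on it, except for the factor $E_6$ in $E_8$. By 1.4(a), the class $\mathbf c$ is rigid. Pass to the adjoint group of $L$ as in 5.2, and decompose it as in Step 3. These operations respect induction, closure relations, codimensions and the condition 3.2(ii). They lead to rigid classes covered by 5.1. Hence $\mathbf c$ satisfies 3.2(i),(ii), and 4.5 completes the proof of the theorem.

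**6.2.** The theorem does not hold for the varieties $\hat Y$ attached to arbitrary strata.

Let $G=SO_8$, let $L=GL_3\times GL_1$, and let $\mathbf c$ be the regular unipotent class of $L$. Then $\mathcal W=\{\pm1\}$ acts by inversion on the two-dimensional torus $Z'$. A regular unipotent element of $G$ lies in $\hat Y$, and it lies in only one conjugate of $P$. So $\mathcal W$ fixes the unique point of $\hat X$ above it. The fixed locus of $\mathcal W$ is contained in finitely many fibres of $\zeta$, so it has codimension $2$. By purity of the branch locus, $\hat X/\mathcal W$ is singular.

**6.3.** One might hope that each formal branch of a sheet is smooth, so that the normalization map is unramified. We show that this is false in general.

Let $G$ be of type $G_2$ and let $p=3$. Let $L$ be the Levi subgroup of the long simple root, and let $S=Z$. Then $\hat Y$ is a sheet with $d=10$, and it contains the Richardson class of $P$. Grade $\mathfrak g$ by the coefficient of the short simple root.

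The short root spaces generate a $G$-stable ideal $\mathfrak i$ of dimension $7$. It contains $\mathfrak g_{-1}$, which has dimension $2$, and it meets $\mathfrak g_0$ in a line. For $u\in U_P$ we have
$$(\operatorname{Ad}(u^{-1})-1)\mathfrak g_{-1}\subset(\mathfrak i\cap\mathfrak g_0)\oplus\operatorname{Lie}U_P.$$
So some non-zero vector of $\mathfrak g_{-1}$ is sent into $\operatorname{Lie}U_P$. It follows that the differential of $\phi$ on $X_1^P=G\times^PU_P$ is nowhere injective. Thus the finite map of orbits $\Omega\to\phi(\Omega)$ is inseparable, and the fibre of $\phi$ has length at least $3$ at each $x\in\Omega$.

By 6.1(b), the fibres of $\hat X\to\hat X/\mathcal W$ have length $|\mathcal W|=2$. Hence $\hat X/\mathcal W\to\hat Y$ is ramified at the image of $x$.
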